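# Spectral Methods for Phase Retrieval with Coded Diffraction Patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spectral estimators supply the starting point of most non-convex phase retrieval algorithms. Their overlap with the signal is known exactly for Haar-distributed column-orthogonal sensing matrices. The same formula has been conjectured for coded diffraction patterns, that is, Fourier measurements taken through a fixed number of random phase masks. We prove this conjecture for every deterministic signal in $\mathbb C^n$ whose ratio $\|x_\star\|_\infty/\|x_\star\|$ decays faster than all powers of $1/\log n$. A condition of this kind is necessary: the formula can fail when the ratio is of order $(\log n)^{-1/2}$. In both sensing models we allow trimming functions that are discontinuous and unbounded below, so the optimal one is covered. In particular, three masks suffice for weak recovery.

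## I. Introduction

In phase retrieval, a signal $x_\star\in\mathbb C^n$ must be estimated from the magnitudes $y_i=|(Ax_\star)_i|$, where $A\in\mathbb C^{m\times n}$ is known. Local search algorithms [1], [2] are usually started from a unit leading eigenvector $\hat x$ of
$$M=A^*\,\mathrm{diag}(\mathcal T(y_1),\dots,\mathcal T(y_m))\,A,\tag{1}$$
where $\mathcal T$ is a trimming function. The quality of this estimator is measured by the overlap $|x_\star^*\hat x|^2/\|x_\star\|^2$.

For Gaussian $A$ and $m/n\to\delta$, Lu and Li [3] found the limiting overlap, and [4], [5] optimized $\mathcal T$. Imaging systems, however, produce Fourier-type matrices with orthogonal columns. Ma *et al.* [6] predicted the overlap for Haar-distributed column-orthogonal matrices. Dudeja, Bakhshizadeh, Ma and Maleki [7] proved the prediction for bounded Lipschitz trimming functions whose output has a density. Zhang *et al.* [8] recently treated real orthogonally invariant matrices with general singular values.

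All these results rely on rotational invariance. In [6], [7] the Haar model is a proxy for coded diffraction patterns (CDP) [9], for which simulations suggest the same formula. Universality results for structured matrices describe limiting spectral distributions [10] or a fixed number of message passing iterations [11]–[13]. The closest is [11], which analyzes linearized message passing for subsampled Hadamard matrices and a Gaussian signal. Such results do not identify the leading eigenvector, because they cannot exclude a single uninformative outlier. The analysis of spectral methods for CDP is listed as an open problem in [14, Sec. 4.5.3].

This paper proves the Haar formula for CDP matrices with any fixed number $L\ge2$ of masks and deterministic delocalized signals. It also removes most of the assumptions of [7] on $\mathcal T$. In particular it covers the unbounded optimal trimming function, which [7] could only approximate.

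The main technical step bounds the spectral radius of the expectation propagation matrix of [6] after the signal directions are removed. This matrix plays the role that the non-backtracking operator plays in [15]. Its two factors are dependent, since the masks determine $y$. We integrate by parts in the mask phases at the middle of a long product, and then decouple that one position at polylogarithmic cost. The idea of decoupling a single position cheaply appears, for polynomials, in [16].

## II. Main Result

### A. Notation

We write $\lambda_1\ge\lambda_2\ge\cdots$ for eigenvalues and $n_+$ for the number of positive eigenvalues. For a matrix $R$, the operator norm is $\|R\|$, the Frobenius norm is $\|R\|_F$, and the largest modulus of an entry is $\|R\|_{\max}$. The largest Euclidean norms of a row and of a column are $\mathrm{row}(R)$ and $\mathrm{col}(R)$. The diagonal part of $R$ is $\mathrm{dg}(R)$, and $\circ$ is the entrywise product.

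Throughout, $Z\sim\mathcal{CN}(0,1)$, $T=\mathcal T(|Z|/\sqrt\delta)$ and $c=1-1/\delta$. We write $\zeta\le_p u$ for $(\mathbb E|\zeta|^p)^{1/p}\le u$.

### B. Measurement Models and Spectral Estimator

The signal is deterministic, with $\|x_\star\|=\sqrt n$. We consider two models, both with $A^*A=I$.

1. **Haar model.** $A$ consists of $n$ columns of a Haar unitary matrix of size $m$, and $m/n\to\delta>1$.
2. **CDP model.** Here $\delta=L\ge2$ is an integer, $m=Ln$, and
$$A=\frac1{\sqrt L}\begin{bmatrix}F_1D_1\\ \vdots\\ F_LD_L\end{bmatrix}.$$
The $D_\ell$ are diagonal, with independent entries uniform on the unit circle. The $F_\ell$ are arbitrary deterministic unitary matrices whose entries have modulus $n^{-1/2}$. Examples are Fourier matrices in any dimension and Walsh–Hadamard matrices.

The estimator $\hat x$ is any unit leading eigenvector of (1).

### C. Assumptions and Asymptotic Framework

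We let $n\to\infty$ with $\delta$ and $\mathcal T$ fixed. The problems for different $n$ are independent.

**Assumption 1.** The Borel function $\mathcal T:[0,\infty)\to\mathbb R$ is continuous almost everywhere, and $\sup\mathcal T=\operatorname{ess\,sup}\mathcal T=1$.

**Assumption 2** (CDP model only). The ratio $\mu=\|x_\star\|_\infty/\|x_\star\|$ satisfies $\mu(\log n)^a\to0$ for every fixed $a$.

*Remark 1.* The value $1$ is a normalization, since adding a constant to $\mathcal T$ does not change $\hat x$. Assumption 2 holds, for instance, if $\mu\le n^{-\epsilon}$ for some $\epsilon>0$.

### D. Main Result

For $\tau>1$, let $G=G_\tau=(\tau-T)^{-1}$. As in [6], [7], define
$$\Lambda(\tau)=\tau-\frac{c}{\mathbb EG},\quad \psi_1=\frac{\mathbb E|Z|^2G}{\mathbb EG},\quad\psi_2=\frac{\mathbb EG^2}{(\mathbb EG)^2},\quad\psi_3^2=\frac{\mathbb E|Z|^2G^2}{(\mathbb EG)^2}.$$
We also need
$$\chi(\tau)=\frac1{\mathbb E|Z|^2G}-\frac c{\mathbb EG},$$
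which has the sign of $\frac{\delta}{\delta-1}-\psi_1(\tau)$. Differentiation gives
$$\Lambda'=1-c\psi_2,\qquad \chi'-\Lambda'=\frac{\psi_3^2}{\psi_1^2}-1.\tag2$$

By Cauchy–Schwarz, $1/\mathbb EG$ and $1/\mathbb E|Z|^2G$ are concave in $\tau$. Hence $\Lambda$ is convex, and $\chi'-\Lambda'$ is nonincreasing. The latter is nonnegative, and it is positive unless $T$ is constant. Also $\Lambda'\to1/\delta$ as $\tau\to\infty$. Set
$$\tau_r=\inf\{\tau>1:\Lambda'(\tau)>0\},\qquad\lambda_r=\Lambda(\tau_r+)=\inf\Lambda,\qquad\chi_r=\chi(\tau_r+).$$
Then $\chi$ increases strictly from $\chi_r$ to $\infty$ on $(\tau_r,\infty)$.

**Theorem 1.** *In the Haar model under Assumption 1, and in the CDP model under Assumptions 1 and 2, the following hold almost surely.*

1. *If $\chi_r<0$, let $\theta_\star$ be the unique solution of $\psi_1(\theta)=\frac\delta{\delta-1}$ in $(\tau_r,\infty)$. Then $\lambda_1(M)\to\Lambda(\theta_\star)$, and*
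$$\frac{|x_\star^*\hat x|^2}{n}\to\frac{\left(\frac\delta{\delta-1}\right)^2-\frac\delta{\delta-1}\psi_2(\theta_\star)}{\psi_3^2(\theta_\star)-\frac\delta{\delta-1}\psi_2(\theta_\star)}>0.\tag3$$
2. *If $\chi_r\ge0$, then $\lambda_1(M)\to\lambda_r$. If moreover $\chi_r>0$ or $\Lambda'(\tau_r+)=0$, then $|x_\star^*\hat x|^2/n\to0$.*
3. *In all cases, $\limsup\lambda_2(M)\le\lambda_r$.*

*Remark 2.* Suppose $\mathbb P(T=1)=0$. Then $\mathbb EG_{\tau_r}<\infty$. Otherwise $\tau_r=1$, and Cauchy–Schwarz on the events $\{T>1-\epsilon\}$ gives $\psi_2(1+)=\infty$, contradicting $\Lambda'>0$. So $\chi_r$ has the sign of $\frac\delta{\delta-1}-\psi_1(\tau_r)$, and Theorem 1 contains the main theorem of [7].

The next result, proved in Appendix A, shows that Assumption 2 cannot be weakened to $\mu\to0$.

**Proposition 1.** *Consider the CDP model with discrete Fourier matrices and $n$ a power of two. Let $\mathcal T$ be bounded, satisfy Assumption 1, and have $\chi_r<0$. There are signals with $\mu=O((\log n)^{-1/2})$ for which $\mathbb P(x_\star^*\hat x=0)\to1$.*

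## III. Optimal Trimming Functions

The limit (3) was optimized in [6]. The optimizer is $\mathcal T_{\rm opt}(y)=1-1/(\delta y^2)$, where we set $\mathcal T_{\rm opt}(0)=0$. It is unbounded below but satisfies Assumption 1, so no regularization is needed.

**Proposition 2.** *In the setting of Theorem 1, the overlap for $\mathcal T_{\rm opt}$ converges almost surely to*
$$\rho_{\rm opt}^2(\delta)=\begin{cases}0,&\delta\le2,\\[2pt] \dfrac{\theta_\star-1}{\theta_\star-1/\delta},&\delta>2.\end{cases}$$
*Every limiting overlap given by Theorem 1 is at most $\rho^2_{\rm opt}(\delta)$.*

Thus three masks give a positive limiting overlap. The proof is in Appendix B.

## IV. Proof of Theorem 1

### A. Roadmap

Put
$$x=x_\star/\sqrt n,\qquad z=\sqrt\delta\,Ax_\star,\qquad B=\delta AA^*-I,$$
so that $y_i=|z_i|/\sqrt\delta$. A *test function* is a function $\phi(w)=P(e^{-|w|^2})$ on $\mathbb C$, with $P$ a real polynomial. It is *centered* if $\mathbb E\phi(Z)=0$. Functions act on $z$ entrywise.

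Let $\Omega=Ax$ in the Haar model. In the CDP model, let $\Omega$ be the $m\times L$ block diagonal matrix with blocks $F_\ell D_\ell x$. The columns of $\Omega$ are orthonormal. Their span $\mathcal Z$ is invariant under $B$ and meets the range of $A$ in the line through $Ax$. Set $B_0=B(I-\Omega\Omega^*)$.

**Proposition 3.** *Let $\xi$ be a centered test function with $(\delta-1)\mathbb E\xi(Z)^2<1$. Put $\Xi=\mathrm{diag}(\xi(z))$ and $\kappa=\mathbb E|Z|^2\xi(Z)$. Almost surely, $B_0\Xi$ has spectral radius less than one for all large $n$, and*
$$\Omega^*\Xi(I-B_0\Xi)^{-1}\Omega\to\kappa I.$$

This proposition is the only place where the law of $A$ enters. Like [3], [7], we obtain the overlap by differentiating a convex family of top eigenvalues. Ours is $\Phi_n(t)=\lambda_1(M+txx^*)$, which is convex, nondecreasing and 1-Lipschitz.

**Lemma 1.** *Let $\tau>\tau_r$. If $t<\chi(\tau)$, then $\limsup\Phi_n(t)\le\Lambda(\tau)$ almost surely. If $t>\chi(\tau)$, then $\liminf\Phi_n(t)\ge\Lambda(\tau)$ almost surely.*

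*Proof of Theorem 1.* Apply Lemma 1 to rational $\tau,t$ and use continuity. Almost surely,
$$\Phi_n(t)\to\Phi(t):=\Lambda(\chi^{-1}(t))\quad(t>\chi_r),\qquad \limsup\Phi_n(t)\le\lambda_r\quad(t\le\chi_r).$$
Part 3 follows, because $\lambda_2(M)\le\Phi_n(t)$ for every $t$ by interlacing. We also have
$$t\,|x^*\hat x|^2\le\Phi_n(t)-\Phi_n(0)\qquad\text{for all real }t.\tag4$$

If $\chi_r<0$, then $\Phi(0)=\Lambda(\theta_\star)$. Using both signs of $t$ in (4) gives
$$|x^*\hat x|^2\to\Phi'(0)=\Lambda'(\theta_\star)/\chi'(\theta_\star).$$
By (2) and $\psi_1(\theta_\star)=1/c$, this is (3).

Now let $\chi_r\ge0$. We must show that $\liminf\lambda_1(M)\ge\lambda_r$. Suppose first that $\Lambda'(\tau_r+)=0$. Then $T$ is not constant, so $\chi'-\Lambda'$ is bounded away from zero near $\tau_r$. Hence $\Phi'(\chi_r+)=0$. For $t>\chi_r$, convexity gives
$$\liminf\Phi_n(0)\ge\Phi(t)-t\Phi'(t),$$
and the right side tends to $\lambda_r$ as $t\downarrow\chi_r$. Together with part 1, this proves the lower bound for every trimming function with $\tau_r>1$.

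For general $\mathcal T$, fix $\epsilon>0$. Assumption 1 provides an interval $\mathcal I$ on which $\mathcal T\ge1-\epsilon$. Shrink it so that $\pi_0=\mathbb P(|Z|/\sqrt\delta\in\mathcal I)\in(0,c)$. Let $\tilde{\mathcal T}$ equal $1$ on $\mathcal I$ and $\mathcal T-\epsilon$ elsewhere. Then $\tilde\psi_2(1+)=1/\pi_0>1/c$, so $\tilde\tau_r>1$. Since $|\tilde{\mathcal T}-\mathcal T|\le\epsilon$, we have $\|\tilde M-M\|\le\epsilon$ and $\tilde\Lambda(\tau)\ge\Lambda(\tau+\epsilon)-\epsilon$. Therefore $\liminf\lambda_1(M)\ge\lambda_r-2\epsilon$, as required.

Finally, if $\chi_r>0$, take $t=\chi_r$ in (4). If $\chi_r=0$ and $\Lambda'(\tau_r+)=0$, divide (4) by $t>0$, and let $n\to\infty$ and then $t\downarrow0$. In both cases the overlap tends to zero. ∎

The rest of this section is organized as follows.

- Section IV-B collects known results.
- Sections IV-C to IV-E prove Proposition 3 in the CDP model.
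- Section IV-F proves it in the Haar model.
- Section IV-G deduces Lemma 1.

### B. Background

Let $\epsilon_1,\dots,\epsilon_m$ be independent uniform signs, independent of everything else, and put $\mathcal E=\mathrm{diag}(\epsilon)$.

**Fact 1** (matrix Khintchine inequality; see [17]). *For fixed $m\times m$ matrices $R_a$ and $p\ge\log m$,*
$$\Big\|\sum_a\epsilon_aR_a\Big\|\le_p C\sqrt p\,\max\Big(\Big\|\sum_aR_aR_a^*\Big\|,\Big\|\sum_aR_a^*R_a\Big\|\Big)^{1/2}.$$
*In particular, for fixed $X,Y$,*
$$\|X\mathcal EY\|\le_pC\sqrt p\,\big(\|X\|\,\mathrm{row}(Y)+\mathrm{col}(X)\,\|Y\|\big).\tag5$$

**Fact 2** (Kolmogorov [18]). *If $f:\mathbb R\to\mathbb R$ has bounded derivatives of orders $0,\dots,p$, then*
$$\sup|f'|\le2\,(\sup|f|)^{1-1/p}(\sup|f^{(p)}|)^{1/p}.$$

By the Hahn–Banach theorem, this also holds for functions with values in a seminormed space.

**Fact 3** (Collins–Male [19], Haagerup–Larsen [20]). *Let $R_N,R_N'$ be deterministic Hermitian $N\times N$ matrices whose spectral distributions converge to compactly supported laws. Suppose their spectra eventually lie in every neighborhood of the respective supports. Let $O_N$ be Haar unitary. Almost surely, the normalized trace and the norm of each polynomial in $(O_NR_NO_N^*,R_N')$ converge to those of the same polynomial in a free pair $(b,b')$ with these laws. If $b,b'$ are centered, the spectral radius of $bb'$ is $\|b\|_2\|b'\|_2$.*

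We also use the subgaussian concentration of Lipschitz functions of Gaussian vectors and of Haar unitary matrices [21].

### C. Integration by Parts and Decoupling

Index $\mathbb C^m=\mathbb C^L\otimes\mathbb C^n$ by $a=(\ell,j)$, and let $E_a=e_ae_a^*$. Define
$$U=\bigoplus_\ell F_\ell,\qquad D=\bigoplus_\ell D_\ell=\mathrm{diag}(e^{\mathrm i\vartheta_a}),\qquad V=UD,\qquad H=\sqrt n\,U,$$
$$\tilde x=\mathbf 1\otimes x,\qquad\mathcal X=I_L\otimes x,\qquad J=\mathbf 1\mathbf 1^{\mathsf T}-I_L,$$
$$Q=J\otimes(I_n-xx^*),\qquad S_\phi=V^*\mathrm{diag}(\phi(z))V.$$
Then $z=\sqrt nV\tilde x$, $\Omega=V\mathcal X$ and $V^*B_0\Xi V=QS_\xi$. The matrix $Q$ is deterministic, its diagonal blocks vanish, and $\mathcal X^*Q=0$.

Let $\sigma^2=\mathbb E\xi(Z)^2$. From now on $\phi$ is one of the centered test functions $\xi$ and $\xi^2-\sigma^2$, with Wirtinger derivatives $\phi_z,\phi_{\bar z}$.

A *word* is a nonempty product whose factors alternate between $Q$ and matrices $S_\phi$. Its *length* is the number of factors, which will always be at most $\log m$. A word is *nontrivial* if it is not the single factor $Q$. Adjoints of words are words.

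In Sections IV-C to IV-E, $p$ is any integer with $p\ge\log m$. Constants $C$ may change from line to line but do not depend on $n$, $p$ or the length. A word of length $k$ has norm at most $C^k$. Taking a maximum over $Cm^2$ random variables changes $L^p$ bounds only by a constant factor.

We will need the deterministic matrix $\Gamma=(H\circ U)\,\mathrm{diag}(\tilde x)$. Its columns have norms $|\tilde x_a|$, and its diagonal blocks have Frobenius norm one. Hence $\mathrm{col}(\Gamma)\le\mu$ and $\|\Gamma\|\le1$. Let $\mathcal B$ consist of the vectors $e_a$ and the columns of $\mathcal X$, and put
$$\eta=\max_{\phi}\max_{b\in\mathcal B}\max\big(\|S_\phi b\|_\infty,\ \|b^*V^*\mathrm{diag}(\phi_z(z))\Gamma\|\big).$$

**Lemma 2.** *Let $f:\mathbb C\to\mathbb C$ be smooth, with bounded derivatives of orders one to three. Let $u_i$ be deterministic, with $|u_i|\le1$. For every block $\ell$,*
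$$\frac1n\sum_{i\in\text{block }\ell}u_i\big(f(z_i)-\mathbb Ef(Z)\big)\le_pC_f\sqrt p\,\mu.$$
*Consequently $\eta\le_pC\sqrt p\,\mu$.*

*Proof.* The map $\vartheta\mapsto z$ is $\sqrt n\mu$-Lipschitz, so the average is a $C_f\mu$-Lipschitz function of $\vartheta$. Uniform phases are Lipschitz images of Gaussian variables, so the fluctuation satisfies the bound. A uniform point of the circle has the same moments as $Z$ up to order two. Replacing the mask entries one at a time by copies of $Z$ therefore gives
$$|\mathbb Ef(z_i)-\mathbb Ef(Z)|\le C_f\sum_j|x_j|^3\le C_f\mu.$$

For $b\in\mathcal B$, the vector $Vb$ is supported on one block. Its entries there are $n^{-1/2}$ times either unimodular numbers or the $z_i$. Thus, up to a phase, each nonzero coordinate of $S_\phi b$ is an average $\frac1n\sum u_if(z_i)$ with $f=\phi$ or $f=z\phi$. Likewise, coordinate $a$ of $b^*V^*\mathrm{diag}(\phi_z(z))\Gamma$ is $\tilde x_a$ times such an average, with $f=\phi_z$ or $f=\bar z\phi_z$. All four functions have Gaussian mean zero, the last three by rotation invariance. ∎

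Write $\partial_a=\partial/\partial\vartheta_a$, and define
$$\mathrm{div}(X,Y)=\sum_a\partial_a(XE_aY).$$

**Lemma 3.** *Let $Y$ be a word, and let $X$ be a word, $V$, or $\Gamma D^2$. For every deterministic seminorm $\nu\le\|\cdot\|$,*
$$\nu(X\mathcal EY)\le_pu\quad\Longrightarrow\quad\nu(\mathrm{div}(X,Y))\le_pCp^3(u+\mu).$$

*Proof.* Let $f(t)=X(\vartheta+t\epsilon)\,\mathcal E\,Y(\vartheta+t\epsilon)$. Averaging $f'(0)$ over $\epsilon$ gives $\mathrm{div}(X,Y)$. Give $f$ and its derivatives the seminorm $(\mathbb E\,\nu(\cdot)^p)^{1/p}$. These seminorms do not depend on $t$, because $(\vartheta+t\epsilon,\epsilon)$ has the same law for all $t$.

Along this path, $V(t)=Ve^{\mathrm it\mathcal E}$ and $z(t)=z\cos t+z'\sin t$, where $z'=\mathrm i\sqrt nV\mathcal E\tilde x$. Put $R_0=1+\|z\|_\infty^2+\|z'\|_\infty^2$. Each $|z_i(t)|^2$ is a trigonometric polynomial in $t$. Its entire extension differs from $|z_i|^2$ by at most $C$ on the disc $|t|\le1/R_0$. So every factor of $f$ extends holomorphically, with norm at most $C$ on that disc.

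There are $O(p)$ factors, so Cauchy's estimate gives $\|f^{(p)}(0)\|\le p!\,C^pR_0^p$. The entries of $z$ and $z'$ are subgaussian with an absolute constant, so $R_0\le_{p^2}Cp^2$. Hence $\|f^{(p)}(0)\|\le_p(Cp^3)^p$.

Fact 2 now gives $\nu(f'(0))\le_pCp^3u^{1-1/p}$. To finish, note that $u^{1-1/p}\le e(u+e^{-p})$ and $e^{-p}\le1/m\le\mu$. ∎

Next we compute the divergence. Put $\mathcal DW=\sum_a(\partial_aW)E_a$, so that
$$\mathrm{div}(X,Y)=(\mathcal DX)Y+X(\mathcal DY^*)^*.\tag6$$
Since $\partial_aV=\mathrm iVE_a$, we have
$$\partial_aS_\phi=\mathrm iS_\phi E_a-\mathrm iE_aS_\phi+V^*\mathrm{diag}(\partial_a\phi(z))V.$$
Define $\mathcal K_\phi(R)=\sum_a\mathrm{diag}(\partial_a\phi(z))RE_a$. The chain rule gives
$$\mathcal K_\phi(R)=\mathrm i\,\mathrm{diag}(\phi_z(z))(H\circ R)\,\mathrm{diag}(\tilde x)D-\mathrm i\,\mathrm{diag}(\phi_{\bar z}(z))(\bar H\circ R)\,\mathrm{diag}(\tilde x)^*D^*.$$
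Introduce the seminorm
$$h(R)=\max\big(\|(H\circ R)\,\mathrm{diag}(\tilde x)\|,\ \|(\bar H\circ R)\,\mathrm{diag}(\tilde x)\|\big).$$
Both matrices here are block diagonal, and each block has Frobenius norm at most $\|R\|$. Therefore
$$h(R)\le\|R\|,\qquad\|\mathcal K_\phi(R)\|\le Ch(R),\qquad\|\mathcal K_\phi(R)\|_F\le C\|R\|.\tag7$$

For a word $W$, the product rule gives
$$\mathcal DW=\sum_{W=W_1S_\phi W_2}\Big[\mathrm iW_1S_\phi\,\mathrm{dg}(W_2)+W_1V^*\mathcal K_\phi(VW_2)-\mathrm iW_1\mathrm{dg}(S_\phi W_2)\Big],\tag8$$
where $W_1$ and $W_2$ may be empty. Let $\mathcal RW$ be this sum with the first two terms omitted when $W_2$ is empty.

The first two terms vanish when $W_2=Q$, because $Q$ and $VQ$ have zero diagonal blocks. So if $W$ has length $k$, then $\mathcal RW$ has the following structure:

> **(S)** Each nontrivial suffix $W'$ of length $j\le k$ contributes at most one term $R\,\mathrm{dg}(W')$. If $W'$ starts with $Q$ and $j<k$, it also contributes one term $R\,\mathcal K_\phi(VW')$. In each term $\|R\|\le C^{k-j}$. There are no other terms.

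**Lemma 4.** *Let $Y$ be a word starting with $Q$. If $X=X_1S_\phi$ is a word, then*
$$XY=-\mathrm i\,\mathrm{div}(X,Y)-X_1V^*\mathrm{diag}(\phi_z(z))\,\Gamma D^2Y+\mathrm i(\mathcal RX)Y+\mathrm iX(\mathcal RY^*)^*.\tag9$$
*For $(X,s)=(V,1)$ and $(X,s)=(\Gamma D^2,2)$,*
$$sXY=-\mathrm i\,\mathrm{div}(X,Y)+\mathrm iX(\mathcal RY^*)^*.\tag{10}$$

*Proof.* The word $Y^*$ ends with $Q$, so $\mathcal DY^*=\mathcal RY^*$. In (10) we have $\mathcal DX=\mathrm isX$, and (6) gives the claim.

In (9), equation (8) gives $\mathcal DX=\mathrm iX+X_1V^*\mathcal K_\phi(V)+\mathcal RX$. Since $|U_{ia}|^2=1/n$ on the diagonal blocks,
$$\mathcal K_\phi(V)=\mathrm i\,\mathrm{diag}(\phi_z(z))\Gamma D^2-\frac{\mathrm i}{\sqrt n}\,\mathrm{diag}(\phi_{\bar z}(z))(I_L\otimes\mathbf 1x^*).$$
The last term is annihilated by $Q$ on the right. Substitute into (6). ∎

### D. Entries of Words

Put $N_k=(QS_\xi)^k$.

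**Lemma 5.** *For every word $W$ of length $k$, $\|\mathcal RW\|\le_pC^kp^8\mu$. If $W$ is nontrivial, then $\|W\|_{\max}\le_pC^kp^8\mu$. For $k\ge1$, $\|\mathcal X^*S_\xi N_k\mathcal X\|\le_pC^kp^8\mu$.*

*Proof.* We use twice the following implication: if $u_k\le C^kv+\sum_{j<k}C^{k-j}u_j$ for all $k\ge1$, then $u_k\le(2C)^kv$.

*Step 1: Removing the first factor.* Let $W=S_\phi Y$ have length $k\ge2$, and put $\nu(R)=\max_{b,b'\in\mathcal B}|b^*Rb'|$. Given the masks, $b^*S_\phi\mathcal EYb'$ is a sum of independent signs whose coefficient vector has norm at most $C^k\eta$. Hence $\nu(S_\phi\mathcal EY)\le_pC^kp\mu$.

Apply (9) with $X=S_\phi$, and bound its first term by Lemma 3. Its second and third terms have $\nu$-seminorm at most $C^k\eta$, since $\mathcal RS_\phi=-\mathrm i\,\mathrm{dg}(S_\phi)$. Thus
$$\nu\big(W-\mathrm iS_\phi(\mathcal RY^*)^*\big)\le_pC^kp^4\mu.\tag{11}$$

The other nontrivial words are simpler. We have $\|S_\phi\|_{\max}\le\eta$. If $W=QW'$, then $W$ differs from $(J\otimes I)W'$ by a matrix with entries at most $C^k\mu$. Multiplication by $J\otimes I$ increases $\|\cdot\|_{\max}$ and $\|\cdot\|_F$ by a factor of at most $L$.

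*Step 2: A weaker norm.* Define
$$\|R\|_\diamond=\inf_{R=R'+R''}\big(\|R'\|_{\max}+\mu\|R''\|_F\big).$$
Splitting $W'$ as in this definition shows that
$$\|R_1\mathrm{dg}(W')^*R_2\|_\diamond\le\|R_1\|\,\|R_2\|\,\|W'\|_\diamond.$$
By the Frobenius bound in (7), the $\mathcal K_\phi$ terms of $S_\phi(\mathcal RY^*)^*$ have total $\diamond$-norm at most $C^k\mu$.

Let $\alpha_k$ be the largest $L^p$ norm of $\|W\|_\diamond$ over nontrivial words of length $k$. Step 1 and (S) give $\alpha_k\le C^kp^4\mu+\sum_{j<k}C^{k-j}\alpha_j$. Hence
$$\alpha_k\le C^kp^4\mu.\tag{12}$$

*Step 3: The seminorm $h$.* Let $W$ be a nontrivial word of length $k$ starting with $Q$. We have
$$(H\circ(V\mathcal EW))\,\mathrm{diag}(\tilde x)=\sum_b\epsilon_bR_b,\qquad R_b=\mathrm{diag}(Ve_b)\,H\,\mathrm{diag}\big((W_{ba}\tilde x_a)_a\big).$$
Since $\|\mathrm{diag}(Ve_b)\|^2=1/n$ and $H^*H=nI$,
$$\sum_bR_b^*R_b\preceq\mu^2\|W\|^2I.$$
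For a unit vector $v$,
$$\sum_b\|R_b^*v\|^2=\sum_{a,b}w_{ab}|W_{ba}|^2,\qquad w_{ab}=|\tilde x_a|^2\Big|\sum_i\bar v_iH_{ia}V_{ib}\Big|^2.$$
As $V$ is unitary, $\sum_bw_{ab}=|\tilde x_a|^2\|v_\ell\|^2$, where $v_\ell$ is the block of $v$ containing index $a$. Hence $w_{ab}\le\mu^2$ and $\sum_{a,b}w_{ab}=1$. It follows that $\|\sum_bR_bR_b^*\|\le\|W\|_\diamond^2$.

The same bounds hold with $\bar H$ in place of $H$. Fact 1 and (12) give $h(V\mathcal EW)\le_pC^kp^5\mu$. By Lemma 3 and (10),
$$h(VW)\le h(\mathrm{div}(V,W))+\|\mathcal RW^*\|,\qquad h(\mathrm{div}(V,W))\le_pC^kp^8\mu.\tag{13}$$

*Step 4: Closing the induction.* Let $\beta_k$ be the largest $L^p$ norm of $\|W\|_{\max}$ over nontrivial words of length $k$. Let $\gamma_k$ be the largest $L^p$ norm of $h(VW)$ over those starting with $Q$, with $\gamma_1=0$. Step 1, (13), (S) and (7) give
$$\beta_k\le C^kp^4\mu+\sum_{j<k}C^{k-j}(\beta_j+\gamma_j),$$
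$$\gamma_k\le C^kp^8\mu+\beta_k+\sum_{j<k}C^{k-j}(\beta_j+\gamma_j).$$
Thus $\beta_k+\gamma_k\le C^kp^8\mu$. The bound on $\mathcal RW$ follows from (S), and the last assertion then follows from (11). ∎

### E. Proof of Proposition 3 in the CDP Model

Fix $q\in(0,1)$ with $q^2\ge(L-1)\sigma^2$.

**Lemma 6.** *There is a constant $C$ such that, for every fixed $K$, all sufficiently large $n$, and all $k\le K\log\log n$,*
$$\|N_k\|\le_pCp^Cq^{k/4}.$$

*Proof.* By Assumption 2, we may assume that $C^k\mu\le q^{2k}$ in this range of $k$, for each constant $C$ occurring below.

We first bound rows and columns. With $S=S_\xi$ and $S'=S_{\xi^2-\sigma^2}$,
$$S^2=\sigma^2I+S',\qquad Q^2\preceq(L-1)I+(L-2)Q.$$
Writing $N=N_{k-1}$, we obtain
$$N_k^*N_k\preceq q^2N^*N+(L-1)N^*S'N+(L-2)N^*SQSN,$$
$$N_kN_k^*\preceq q^2NN^*+(L-2)\sigma^2NQN^*+NQS'QN^*.$$
On each line, the last two terms are multiples of words. Each of these words is nontrivial or equals $Q$, which has zero diagonal. Take diagonal entries, iterate, and apply Lemma 5. The squares of $\mathrm{row}(N_k)$ and $\mathrm{col}(N_k)$ then have $L^p$ norm at most $q^{2k}+C^kp^8\mu$. Thus
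$$\mathrm{row}(N_k),\ \mathrm{col}(N_k)\le_p2p^4q^k.\tag{14}$$

Recall that $\|\Gamma\|\le1$ and $\mathrm{col}(\Gamma)\le\mu$. Combining (10), (5), (14) and Lemmas 3 and 5 gives, for $k\ge1$,
$$\|\Gamma D^2N_k\|\le_pCp^8q^k.\tag{15}$$

Let $a_k(p)$ be the $L^p$ norm of $\|N_k\|$, and put $\bar a_k(p)=\max_{0\le j\le k}a_j(p)\ge1$. For $k\ge2$, apply (9) with $X=N_j$ and $Y=N_{j'}$, where $j=\lfloor k/2\rfloor$ and $j'=\lceil k/2\rceil$:
$$\|N_k\|\le\|\mathrm{div}(N_j,N_{j'})\|+C\|N_{j-1}\|\,\|\Gamma D^2N_{j'}\|+C^k\big(\|\mathcal RN_j\|+\|\mathcal RN_{j'}^*\|\big).$$
Bound the first term by Lemma 3, (5) and (14), the second by (15), and the third by Lemma 5. Using Cauchy–Schwarz for the products, we get
$$a_k(p)\le Cp^8q^{\lfloor k/2\rfloor}\,\bar a_{\lceil k/2\rceil}(2p).\tag{16}$$
This also holds trivially for $k\le1$.

In particular, $\bar a_k(p)\le Cp^8\bar a_{\lceil k/2\rceil}(2p)$. Iterate this $r$ times, and then use the deterministic bound $\|N_j\|\le C_0^j$ with $C_0\ge1$. Substituting the result into (16) gives
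$$a_k(p)\le C_r\,p^{8r+8}\,q^{k/2}\,C_0^{k/2^r}.$$
Choose $r$ so that $C_0^{1/2^r}\le q^{-1/4}$. This choice does not depend on $K$. ∎

Take $p=\lceil\log m\rceil$. By Markov's inequality, $\zeta\le_pu$ implies $\mathbb P(|\zeta|>e^3u)\le m^{-3}$. Let $k=\lfloor K\log\log n\rfloor$. Lemmas 5 and 6 and the Borel–Cantelli lemma show that, almost surely for large $n$,
$$\|N_j\|\le(\log n)^{C_1}q^{j/4}\quad(0\le j\le k),\qquad\sum_{j=1}^{k}\|\mathcal X^*S_\xi N_j\mathcal X\|=o(1).$$
Here $C_1\ge1$ does not depend on $K$. Choose $K$ so large that $q^{k/4}\le(\log n)^{-2C_1-1}$ for large $n$. Then $\|N_k\|\to0$, so $QS_\xi$ eventually has spectral radius less than one. Moreover,
$$(I-QS_\xi)^{-1}-\sum_{j<k}N_j=N_k(I-N_k)^{-1}\sum_{j<k}N_j$$
has norm $O(1/\log n)$. Therefore
$$\Omega^*\Xi(I-B_0\Xi)^{-1}\Omega=\mathcal X^*S_\xi(I-QS_\xi)^{-1}\mathcal X=\mathcal X^*S_\xi\mathcal X+o(1).$$

The matrix $\mathcal X^*S_\xi\mathcal X$ is diagonal, and its entries are the block averages of $|z_i|^2\xi(z_i)$. Now $\xi$ is a constant plus a Schwartz function, and each block average of $|z_i|^2$ equals one. So these entries tend to $\kappa$ almost surely, by Lemma 2. ∎

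### F. Proof of Proposition 3 in the Haar Model

We may assume $\xi\ne0$. As in [7], condition on $Ax$, which is a normalized Gaussian vector. Almost surely, the empirical law of $z$ converges to that of $Z$, and $\Omega^*\Xi\Omega\to\kappa$.

On $\mathcal Z^\perp$, the matrix $B_0$ is conditionally unitarily invariant. It has $n-1$ eigenvalues $\delta-1$ and $m-n$ eigenvalues $-1$. Its limiting law is centered, with variance $\delta-1$. Let $\Xi_0$ be the compression of $\Xi$ to $\mathcal Z^\perp$. By interlacing, its spectral distribution converges to the law of $\xi(Z)$, and its spectrum lies in the interval supporting that law.

Fact 3 provides a fixed $k$ with $\|(B_0\Xi_0)^k\|\le1/2$ for large $n$. This proves the bound on the spectral radius. It also makes the following series converge geometrically, uniformly in $n$:
$$\Omega^*\Xi(I-B_0\Xi)^{-1}\Omega=\Omega^*\Xi\Omega+\sum_{j\ge0}w^*(B_0\Xi_0)^jB_0w.$$
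Here $w$ is the projection of $\Xi\Omega$ onto $\mathcal Z^\perp$. It remains to show that each term of the series tends to zero. By concentration on the unitary group, it suffices to show that the conditional mean of $(B_0\Xi_0)^jB_0$ has norm $o(1)$.

Partition the support of $\xi(Z)$ into intervals of length at most $\epsilon$. Replace each eigenvalue of $\Xi_0$ by the conditional mean of $\xi(Z)$ on its interval. This changes the product by $O_j(\epsilon)$ in norm and keeps the limiting law centered.

The mean of the new product commutes with every unitary that commutes with the new $\Xi_0$. It is therefore a linear combination of the finitely many spectral projections $\Pi_s$, each of rank proportional to $m$. The coefficient of $\Pi_s$ is $\mathbb E\,\mathrm{tr}[\Pi_s(B_0\Xi_0)^jB_0]/\mathrm{tr}\,\Pi_s$. It tends to zero by asymptotic freeness, since the alternating factors are centered. Let $\epsilon\downarrow0$. ∎

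### G. Proof of Lemma 1

*Step 1: Test functions.* Let $g$ be a test function, not necessarily positive, such that
$$\bar g:=\mathbb Eg(Z)>0,\qquad\mathbb E|Z|^2g(Z)>0,\qquad c\,\mathbb Eg(Z)^2<\bar g^2.\tag{17}$$
For $t>-c/\bar g$, put
$$\Delta=\frac c{\bar g}I+txx^*\succ0,\qquad \mathcal G=A\Delta^{-1}A^*-\mathrm{diag}(g(z)),\qquad\chi_g=\frac1{\mathbb E|Z|^2g(Z)}-\frac c{\bar g}.$$
We claim that, almost surely for large $n$,
$$n_+(\mathcal G)=n\ \text{ if }t<\chi_g,\qquad n_+(\mathcal G)=n-1\ \text{ if }t>\chi_g.\tag{18}$$

By scaling, assume $\bar g=1$. Then $\xi=g-1$ satisfies the hypothesis of Proposition 3. Since $B^{-1}=AA^*/c-I$,
$$\mathcal G=B^{-1}-\Xi+\Big(\frac1{c+t}-\frac1c\Big)(Ax)(Ax)^*.$$

For every $s\in[0,1]$, the compression of $B^{-1}-s\Xi$ to $\mathcal Z^\perp$ is invertible, because $B_0\Xi$ has spectral radius less than one. At $s=0$ it has $n-1$ positive eigenvalues, so the same is true at $s=1$. Its inverse at $s=1$ is the restriction of $(I-B_0\Xi)^{-1}B_0$.

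The Schur complement of this block in $\mathcal G$ is therefore
$$\Omega^*(\mathcal G+\Xi)\Omega-\Omega^*\Xi(I-B_0\Xi)^{-1}\Omega.$$
The first matrix has one eigenvalue $\frac1{c+t}-1$, and any other eigenvalues equal $-1$. The second tends to $\kappa I$, where $1+\kappa=\mathbb E|Z|^2g(Z)>0$. So the Schur complement eventually has one positive eigenvalue if $t<\chi_g$, and none if $t>\chi_g$. Additivity of inertia proves (18).

*Step 2: General trimming functions.* Fix $\tau>\tau_r$. Regard $G$ as the function $w\mapsto(\tau-\mathcal T(|w|/\sqrt\delta))^{-1}$, and put $\mathbf G=\mathrm{diag}(G(z))\succ0$. For $\Delta$ as above and $\lambda=\tau-c/\bar g$,
$$\lambda I-M-txx^*=A^*\mathbf G^{-1}A-\Delta.$$
Both $n_+(A^*\mathbf G^{-1}A-\Delta)$ and $n_+(A\Delta^{-1}A^*-\mathbf G)$ count the singular values of $\mathbf G^{-1/2}A\Delta^{-1/2}$ that exceed one. Hence
$$\Phi_n(t)<\tau-c/\bar g\iff n_+(A\Delta^{-1}A^*-\mathbf G)=n.\tag{19}$$

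The variable $e^{-|Z|^2}$ is uniform on $[0,1]$. As a function of this variable, $G$ is bounded and continuous almost everywhere, hence Riemann integrable. So there are test functions $g\ge G$, and test functions $g\le G$, that are arbitrarily close to $G$ in $L^2$. Since $\Lambda'(\tau)>0$, sufficiently close approximations satisfy (17). Along them, $\chi_g\to\chi(\tau)$ and $\tau-c/\bar g\to\Lambda(\tau)$.

Suppose $t<\chi(\tau)$. By monotonicity of $\Phi_n$, we may assume $t>-c/\mathbb EG$. Choose $g\ge G$. Then $A\Delta^{-1}A^*-\mathbf G\succeq\mathcal G$, so (18) and (19) give $\Phi_n(t)<\tau-c/\bar g$ eventually.

Suppose instead $t>\chi(\tau)$. Choose $g\le G$. Then $A\Delta^{-1}A^*-\mathbf G\preceq\mathcal G$, so $\Phi_n(t)\ge\tau-c/\bar g$ eventually.

In both cases, let $g$ approach $G$ along a sequence. ∎

## V. Conclusions

For delocalized signals, a fixed number of coded diffraction patterns gives the same limiting top eigenvalue and overlap as a Haar matrix. The optimal trimming function is also the same.

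Two questions are not settled here. The exact delocalization threshold lies between the order $(\log n)^{-1/2}$ of Proposition 1 and Assumption 2. Our proof also differentiates in the mask phases, so it does not cover masks that take finitely many values.

## Appendix A: Proof of Proposition 1

Let $s$ be a power of two with $\gamma\log n\le s\le2\gamma\log n$, where $\gamma>0$ is chosen below. Let $\Sigma$ be the subgroup of $\mathbb Z_n$ of order $s$, and take $x=s^{-1/2}\mathbf 1_\Sigma$. Then $\mu=s^{-1/2}$.

Each block of $z$ is $s$-periodic. Hence $M$ is block diagonal with respect to the cosets of $\Sigma$. The block on $\Sigma$ is exactly the matrix (1) for a CDP problem of dimension $s$ with a constant signal. By Theorem 1, its top eigenvalue converges in probability to
$$\Lambda(\theta_\star)=\theta_\star-\frac1{\mathbb E|Z|^2G_{\theta_\star}}<1.$$
The inequality is strict because $\chi_r<0$ excludes $T=1$ almost surely. Fix $\epsilon\in(0,1)$ with $1-\epsilon-2\epsilon\|\mathcal T\|_\infty>\Lambda(\theta_\star)$.

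Take an interval on which $\mathcal T\ge1-\epsilon$. Apply Lemma 2, in dimension $s$, to a test function of positive mean lying below the corresponding indicator. With probability tending to one, each block $\ell$ then has an index $i_\ell$ with $\mathcal T(y_{\ell,i_\ell})\ge1-\epsilon$.

Condition on the masks on $\Sigma$, which determine $y$. Call another coset $\Sigma'$ *aligned* if
$$|(D_\ell)_{jj}-e^{2\pi\mathrm i\,i_\ell j/n}|\le\epsilon\qquad\text{for all }\ell\text{ and all }j\in\Sigma'.$$
These $n/s-1$ events are independent. Each has probability at least $(\epsilon/\pi)^{Ls}$, which is at least $n^{-1/2}$ for small $\gamma$. So an aligned coset exists with probability tending to one.

For such a coset, put $v=s^{-1/2}\mathbf 1_{\Sigma'}$. Each $F_\ell D_\ell v$ is within $\epsilon$ of a unit vector supported on $\{i:i\equiv i_\ell \bmod s\}$. Thus
$$v^*Mv\ge1-\epsilon-2\epsilon\|\mathcal T\|_\infty.$$
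With probability tending to one, this exceeds the top eigenvalue of the block on $\Sigma$. Every leading eigenvector then vanishes on $\Sigma$. ∎

## Appendix B: Proof of Proposition 2

The optimization is due to [6]; we include a short derivation. For $\mathcal T_{\rm opt}$ and $\alpha=\tau-1$, we have $G=|Z|^2/(1+\alpha|Z|^2)$. Put $a=\mathbb E|Z|^2G$ and $v=\mathbb E|Z|^2G^2-a^2>0$. The identity $G=|Z|^2-\alpha|Z|^2G$ gives
$$\mathbb EG=1-\alpha a,\qquad\psi_1-\psi_2=\frac{\alpha v}{(\mathbb EG)^2}>0.$$
Also $\psi_1(1+)=\psi_2(1+)=2$.

If $\delta\le2$, then $\Lambda'(1+)=1-2c\ge0$, so $\tau_r=1$ and $\chi_r=\frac12-c\ge0$. Part 2 of Theorem 1 gives overlap zero, including at $\delta=2$.

If $\delta>2$, then $\tau_r>1$ and $\psi_1(\tau_r)>\psi_2(\tau_r)=1/c$, so $\chi_r<0$. At $\theta_\star$ we have $\mathbb EG=ca$, and hence
$$a=\frac1{\alpha+c},\qquad\Lambda'=\frac{\alpha v}{ca^2},\qquad\chi'-\Lambda'=\frac v{a^2}.$$
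The limiting overlap is $\Lambda'/\chi'=\alpha/(\alpha+c)$, as claimed.

Now take any trimming function with $\chi_r<0$, and put $g=G_{\theta_\star}/\mathbb EG_{\theta_\star}$ for that function. Then $\mathbb E|Z|^2g=1/c$. At its $\theta_\star$,
$$\Lambda'=1-c\,\mathbb Eg^2>0,\qquad\chi'-\Lambda'=c^2\,\mathbb E|Z|^2g^2-1.$$
For every $\alpha\ge0$, Cauchy–Schwarz gives
$$\frac1{c^2}\le\mathbb E\big[(1+\alpha|Z|^2)g^2\big]\;\mathbb E\frac{|Z|^4}{1+\alpha|Z|^2}.$$
If $\delta\le2$, the choice $\alpha=0$ contradicts $\Lambda'>0$. If $\delta>2$, use the value of $\alpha$ found for $\mathcal T_{\rm opt}$, for which the last expectation is $1/(\alpha+c)$. The inequality becomes $c\Lambda'\le\alpha(\chi'-\Lambda')$, that is, $\Lambda'/\chi'\le\alpha/(\alpha+c)$. ∎
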